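\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Nodal K\"ahler--Einstein Fano varieties without smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A {\em node} of an $n$--dimensional complex variety is a point with local analytic equation
\[x_0^2+\dots+x_n^2=0.\]
Adding a constant to this equation removes the singularity. A projective variety $X$ is {\em smoothable} if all its singularities can be removed globally, that is, if $X$ is the central fiber of a flat proper family over a disc whose other fibers are smooth. We ask whether a Fano variety with only nodes is smoothable when it carries a K\"ahler--Einstein metric. Smoothability is necessary for $X$ to be a Gromov--Hausdorff limit of K\"ahler--Einstein Fano manifolds (\cite{DS}). For K--stable $X$ it is also sufficient (\cite{LWX}, \cite{SSY}).

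The following is known.
\begin{enumerate}
\item Nodal del Pezzo surfaces are smoothable. For K\"ahler--Einstein ones with finite automorphism group, the nearby metrics are obtained by gluing (\cite{Sp}).
\item Nodal Fano threefolds are smoothable (\cite{Na}).
\item In any dimension $n\ge3$, a Fano variety with isolated log canonical hypersurface singularities has unobstructed deformations, and it is smoothable if none of its singular points is $1$--rational (\cite{Te}, extending \cite{FL}). Nodes are $1$--rational for $n\ge4$, so this criterion does not apply to them.
\end{enumerate}

We show that the answer is negative. {\em For $n=5$ and for every $n\ge7$ there is a K--stable, hence K\"ahler--Einstein, Fano $n$--fold whose only singularity is one node, and this node survives in every small deformation} (Examples~\ref{nodes} and~\ref{five}). For infinitely many $n$, starting with $n=7$, the whole connected component of the K--moduli space contains no smooth variety (Example~\ref{component}). Our main result, Theorem~\ref{main}, also yields singular points of arbitrary multiplicity and in arbitrary number. We do not decide the question in dimensions $4$ and $6$.

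\section{Conical Singularities}

In this section $Q\subset\PP^N$ is a smooth complete intersection of dimension $n-1\ge3$, given by forms $q_1,\dots,q_c$ in $x=(x_0,\dots,x_N)$ of degrees $d_i\ge2$. We put
\[\iota=N+1-\textstyle\sum d_i,\]
so that $-K_Q=\sO_Q(\iota)$. We fix coprime integers $b>a>\max d_i$ and an integer $k\ge1$, put $e=kab$, and assume
\begin{equation}\label{range}
e-b-a<\iota<e-b+a.
\end{equation}
Let $f(x)$ be a form of degree $e$ that cuts out a smooth divisor on $Q$. With variables $u,v$ of weights $a,b$, define
\begin{equation}\label{X}
X=\{q_1=\dots=q_c=0,\ \ u^{kb}-v^{ka}=f(x)\}\subset\PP(1^{N+1},a,b).
\end{equation}

\begin{proposition}\label{geometry}
$X$ is a factorial terminal Fano $n$--fold with $\Pic(X)=\ZZ H$, where $H=\sO_X(1)$, and
\[-K_X=(\iota+a+b-e)H.\]
It has exactly $k$ singular points, each analytically isomorphic to the vertex of the affine cone over $Q$.
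\end{proposition}

\begin{proof}
The only points of the ambient space with nontrivial isotropy are the coordinate points of $u$ and $v$. Neither lies on $X$, so $H$ is an ample line bundle. A singular point of $X$ with $x\ne0$ would have $u=v=0$ and would give a singular point of $Q\cap\{f=0\}$. Hence $X$ is smooth where $x\neq0$.

The locus $x=0$ consists of the $k$ points with $(u^b/v^a)^k=1$. Near one of them, choose integers $i,j$ with $ai+bj=1$ and use the chart $u^iv^j=1$. Its coordinates are $x$ and $\tau=u^b/v^a$. The function $u^{kb}-v^{ka}=v^{ka}(\tau^k-1)$ has a simple zero in $\tau$, so the last equation in (\ref{X}) can be solved for $\tau$. What remains is the cone $\{q_1=\dots=q_c=0\}\subset\CC^{N+1}$.

The formula for $K_X$ is adjunction, and its coefficient is positive by (\ref{range}). The blowup of a vertex is smooth and has discrepancy $\iota-1>0$, so $X$ is terminal. Finally, the affine cone over $X$ is a complete intersection whose singular locus has codimension $n\ge4$. It is therefore normal and factorial (\cite{Gr}, XI, Corollaire~3.14). Thus $H$ generates the class group of $X$.
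\end{proof}

By normality of the affine cone, (\ref{X}) is a presentation of the section ring $\bigoplus_m H^0(X,mH)$. Such a presentation keeps its shape under deformation. The argument combines the extension of line bundles from a singular Fano fiber, as in \cite{JR}, (1.3), with Mori's method for weighted complete intersections (\cite{Mo}). We allow several gradings for the sake of Example~\ref{five}.

\begin{proposition}\label{shape}
Let $Z$ be a Gorenstein Fano variety with canonical singularities, and let $H_1,\dots,H_s$ be nef line bundles with ample sum. Suppose that
\[R=\bigoplus_{m\in\ZZ_{\ge0}^s}H^0(Z,m_1H_1+\dots+m_sH_s)=\CC[z]/(g_1,\dots,g_l)\]
is a homogeneous presentation, with variables $z$ of nonzero degrees. Then every small flat proper deformation of $Z$ is obtained by perturbing the $g_j$ among polynomials of the same multidegrees.
\end{proposition}

\begin{proof}
Let $\pi:\X\to(T,0)$ be the deformation. Kawamata--Viehweg vanishing gives
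\[H^i(Z,m_1H_1+\dots+m_sH_s)=0\qquad\text{for } i>0,\ m\in\ZZ^s_{\ge0}.\]
In particular $R^i\pi_*\sO_{\X}=0$ near $0$ for $i>0$. By the exponential sequence, the stalk of $R^1\pi_*\sO_{\X}^*$ at $0$ is $H^2(Z,\ZZ)=\Pic(Z)$. After shrinking $T$, the $H_j$ therefore extend to line bundles $\mathcal H_j$ on $\X$ whose sum is relatively ample.

Let $\mathcal R_m$ be the stalk at $0$ of $\pi_*(\sum m_j\mathcal H_j)$. By the vanishing above it is a free $\sO_{T,0}$--module with fiber $R_m$. Lift the generators $z$. Nakayama's lemma, applied in each degree, shows that $\sO_{T,0}[z]\to\bigoplus\mathcal R_m$ is onto. Since the $\mathcal R_m$ are free, its kernel has fiber $(g_1,\dots,g_l)$. By Nakayama's lemma again, the kernel is generated by homogeneous lifts of the $g_j$. Near $0$, the family $\X$ is the relative Proj of the subring with $m_1=\dots=m_s$, which proves the claim.
\end{proof}

\begin{corollary}\label{persist}
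Every small deformation of $X$ has exactly $k$ singular points. They are cones over a smooth complete intersection of the same multidegree as $Q$. In particular, $X$ is not smoothable.
\end{corollary}

\begin{proof}
Since $d_i<a<b$, a polynomial of degree $d_i$ involves neither $u$ nor $v$. The perturbed $q_i$ are thus still forms in $x$. The perturbed last equation still has $k$ simple zeros on $\{x=0\}$, and near each of them it can still be solved for $\tau$. Away from these points smoothness is preserved.
\end{proof}

We turn to K--stability; see \cite{Xu} for the general theory. Let $(Y,\Delta)$ be a log Fano pair, so that $\Delta\ge0$, the pair is klt and $-K_Y-\Delta$ is ample. For a prime divisor $E$ over $Y$, let $A_\Delta(E)$ be its log discrepancy and put
\[S_\Delta(E)=\frac1{\vol(-K_Y-\Delta)}\int_0^\infty\vol(-K_Y-\Delta-\lambda E)\,d\lambda.\]
The pair is K--semistable if and only if $A_\Delta\ge S_\Delta$. It is K--stable if $A_\Delta\ge\delta S_\Delta$ for some constant $\delta>1$ (\cite{KF}, \cite{Li}). We need three further results.
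\begin{enumerate}
\item[(a)] Let $Q$ be a K--semistable Fano manifold and $M$ an ample line bundle with $-K_Q\sim_\QQ rM$, where $0<r\le1$. Let $Y$ be the projective cone over $(Q,M)$ and $D$ its section at infinity. Then $(Y,(1-r)D)$ is K--semistable (\cite{LL}, \cite{LX}).
\item[(b)] Let $\varphi:Z\to Y$ be a finite Galois covering with $K_Z=\varphi^*(K_Y+\Delta)$. If the log Fano pair $(Y,\Delta)$ is K--polystable, then so is $Z$ (\cite{LZ}, \cite{Zh}).
\item[(c)] A K--polystable Fano variety has a K\"ahler--Einstein metric (\cite{LXZ}). It is K--stable if its automorphism group is finite.
\end{enumerate}
The next lemma is a form of the familiar interpolation principle (compare \cite{ADL}).

\begin{lemma}\label{interpolation}
Let $Y$ be $\QQ$--Gorenstein. Let $(Y,\Delta')$ be a K--semistable log Fano pair, and let $(Y,\Delta'')$ be a klt pair with $K_Y+\Delta''\sim_\QQ0$. Then for rational $0<t<1$ and $\Delta=t\Delta'+(1-t)\Delta''$, the pair $(Y,\Delta)$ is K--stable.
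\end{lemma}

\begin{proof}
We have $-K_Y-\Delta\sim_\QQ t(-K_Y-\Delta')$, hence $S_\Delta=tS_{\Delta'}$. For small $\varepsilon>0$ the pair $(Y,\frac1{1-\varepsilon}\Delta'')$ is still klt, so $A_{\Delta''}\ge\varepsilon A_0\ge\varepsilon A_{\Delta'}$. Therefore
\[A_\Delta=tA_{\Delta'}+(1-t)A_{\Delta''}\ge\bigl(t+(1-t)\varepsilon\bigr)S_{\Delta'}=\Bigl(1+\frac{(1-t)\varepsilon}t\Bigr)S_\Delta.\qedhere\]
\end{proof}

\begin{theorem}\label{main}
If $Q$ is K--semistable, then the non--smoothable Fano variety $X$ is K--stable and carries a K\"ahler--Einstein metric.
\end{theorem}

The lower bound in (\ref{range}) made $X$ a Fano variety. The upper bound enters now. The use of Galois coverings to produce K\"ahler--Einstein metrics follows \cite{AGP} and \cite{LZ}.

\begin{proof}
Let
\[Y=\{q_1=\dots=q_c=0\}\subset\PP(1^{N+1},e),\]
with last coordinate $y$. This is the projective cone over $(Q,\sO_Q(e))$. The divisors $D_1=\{y=0\}$ and $D_2=\{y=f\}$ are linearly equivalent. They are smooth, miss the vertex and meet transversally. Put $r=\iota/e$. Then $0<r<1$ by (\ref{range}), the cone $Y$ is klt, and $-K_Y\sim_\QQ(1+r)D_1$.

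The map
\[\varphi:X\longrightarrow Y,\qquad(x,u,v)\longmapsto(x,u^{kb}),\]
is the quotient by the group $\mu_{kb}\times\mu_{ka}$ acting on $u$ and $v$. Its branch divisors are $D_1$ and $D_2$, with ramification indices $kb=e/a$ and $ka=e/b$. Hence $K_X=\varphi^*(K_Y+\Delta)$ for
\[\Delta=\Bigl(1-\frac ae\Bigr)D_1+\Bigl(1-\frac be\Bigr)D_2.\]

\medskip

We show that $(Y,\Delta)$ is K--stable. Write $\iota=e-j$, so that (\ref{range}) reads $b-a<j<b+a$. Put
\[\Delta'=(1-r)D_1,\qquad t=\frac{a+b-j}{2\iota}>0.\]
The pair $(Y,\Delta')$ is K--semistable by (a). Since $e>2b$, we have
\[2\iota e\Bigl(\frac be-t\Bigr)=e(j+b-a)-2bj>0,\]
and in particular $t<1$. Define $\Delta''=c_1D_1+c_2D_2$ by $\Delta=t\Delta'+(1-t)\Delta''$. We have
\[-K_Y-\Delta'\sim_\QQ2rD_1,\qquad -K_Y-\Delta\sim_\QQ\frac{a+b-j}{e}D_1=2rtD_1.\]
Thus $K_Y+\Delta''\sim_\QQ0$, that is, $c_1+c_2=1+r$. Moreover
\[(1-t)(1-c_1)=\frac ae-tr=\frac{j-(b-a)}{2e}>0,\qquad(1-t)(1-c_2)=\frac be-t>0.\]
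Both $c_i$ are therefore less than $1$, and hence greater than $r$. So $(Y,\Delta'')$ is klt and Lemma~\ref{interpolation} applies. By (b), $X$ is K--polystable.

\medskip

By (c), it remains to show that $\Aut(X)$ is finite. It is a linear algebraic group, and an element of its Lie algebra lifts to a derivation of degree zero of the section ring. This lifts further to a derivation $\theta$ of $\CC[x,u,v]$ preserving the ideal of $X$. For reasons of degree, $\theta$ acts linearly on $x$, preserves the ideal of $Q$, and satisfies
\[\theta(u)=\alpha u+P(x),\qquad\theta(v)=\beta v+P'(x,u)\]
with constants $\alpha,\beta$. Modulo the $q_i$ we have, for some constant $\kappa$,
\[kb\,u^{kb-1}(\alpha u+P)-ka\,v^{ka-1}(\beta v+P')-\theta(f)=\kappa\,(u^{kb}-v^{ka}-f).\]
The coefficient of $v^{ka-1}$ gives $P'=0$, that of $u^{kb-1}$ then gives $P=0$, and finally $\theta(f)=\kappa f$.

Hence $\theta$ induces a vector field on $\PP^N$ tangent to $B=Q\cap\{f=0\}$. The manifold $B$ has ample canonical bundle $\sO_B(e-\iota)$, so the field vanishes on $B$. Its zero set is a disjoint union of linear spaces, while $B$ is connected and spans $\PP^N$. The field is therefore zero. After subtracting a multiple of the Euler derivation we may assume $\theta(x)=0$. Then $\kappa=0$, and so $\alpha=\beta=0$.
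\end{proof}

\begin{corollary}\label{moduli}
If $Q$ is K--semistable, then $X$ lies on an irreducible component of the K--moduli space which contains no smooth variety and whose general member has the singularities described in Corollary~\ref{persist}. Moreover, $X$ is not a Gromov--Hausdorff limit of K\"ahler--Einstein Fano manifolds in the sense of \cite{DS}.
\end{corollary}

\begin{proof}
K--stability is an open condition (\cite{BLX}). By Proposition~\ref{shape}, a neighborhood of $X$ in the K--moduli space is swept out by the irreducible family of complete intersections with the degrees in (\ref{X}). Smoothness is also open, so the closure of this family contains no smooth variety. For the last claim, a Gromov--Hausdorff limit, with its limit complex structure, is a flat limit of smooth varieties in a Hilbert scheme (\cite{DS}).
\end{proof}

\section{Ordinary Double Points}

We now specialize, mostly to nodes. Theorem~\ref{main} covers all dimensions $n\ge7$ (Example~\ref{nodes}). When the Fano index is one, the obstruction to smoothing is even numerical (Example~\ref{component}). Dimension five needs a separate construction (Example~\ref{five}).

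\begin{example}\label{nodes}
Let $Q\subset\PP^n$ be a smooth quadric. It is homogeneous, hence K\"ahler--Einstein and K--semistable, and $\iota=n-1$. Take $k=1$ and $a=3$. Then (\ref{range}) becomes
\[|n-1-2b|\le2,\]
and we need a solution $b\ge4$ prime to $3$. For $n=7,8$ take $b=4$. For $n\ge9$ both $\lfloor\frac{n-1}2\rfloor$ and $\lfloor\frac{n-1}2\rfloor+1$ are solutions that are at least $4$, and one of them is prime to $3$.

So for every $n\ge7$ we obtain a K--stable Fano $n$--fold
\[X_{2,3b}\subset\PP(1^{n+1},3,b)\]
of Picard number one with a single node, and every small deformation has a node. The first one is
\[\{x_0^2+\dots+x_7^2=0,\ \ u^4-v^3=f_{12}(x)\}\subset\PP(1^8,3,4).\]
\end{example}

\begin{example}\label{component}
In Example~\ref{nodes} take $n=2b-1$, where $b\ge4$ is prime to $3$. Then $-K_X=H$, and the equations give
\[(-K_X)^n=2,\qquad h^0(-K_X)=n+1,\qquad h^0(-2K_X)=\binom{n+2}2-1.\]
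No Fano manifold $M$ has these invariants. Indeed, $(M,-K_M)$ would have degree $2$ and $\Delta$--genus $n+2-(n+1)=1$. By Fujita's classification (\cite{TF}), the polarization of such a manifold defines a double covering of $\PP^n$. The $n+1$ anticanonical sections would then satisfy no quadratic relation, so that $h^0(-2K_M)\ge\binom{n+2}2$.

By Kawamata--Viehweg vanishing, the three invariants of a Gorenstein canonical Fano variety are determined by its anticanonical Hilbert polynomial. This polynomial is constant in $\QQ$--Gorenstein families. Hence no chain of $\QQ$--Gorenstein families of Fano varieties joins $X$ to a manifold. In particular, the connected component of $X$ in the K--moduli space consists entirely of singular varieties, although on an open subset the only singularity is one node.
\end{example}

\begin{example}\label{many}
For a quadric $Q$ and $(a,b)=(3,4)$, condition (\ref{range}) says $12k-5\le n\le12k-1$. In these dimensions we get K--stable Fano varieties with exactly $k$ nodes, none of which can be removed.

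Next let $Q$ be the Fermat hypersurface of degree $d\ge2$ in $\PP^n$. It is K--semistable whenever it is Fano (see \cite{Zh}). Choose a prime $a>d$, take $k=1$, and assume $\iota=n+1-d\ge a^2-1$. Condition (\ref{range}) reads $|\iota-(a-1)b|<a$. It holds for $b=\lfloor\frac\iota{a-1}\rfloor$ and for $b=\lfloor\frac\iota{a-1}\rfloor+1$. Both numbers exceed $a$, and one of them is prime to $a$. Thus, for each $d$ and all large $n$, there is a K--stable Fano $n$--fold whose only singularity is an ordinary point of multiplicity $d$, and every small deformation has such a point.
\end{example}

\begin{example}\label{five}
Here the node is forced by the base points of two factors, as for the anticanonical threefolds in \cite{HV}, Example~2.12. Let $f(x)$ and $f'(x')$ define smooth plane sextics, and consider the del Pezzo threefolds of degree one
\[V=\{u^3-v^2=f(x)\},\quad V'=\{u'^3-v'^2=f'(x')\}\quad\text{in }\PP(1,1,1,2,3).\]
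They are smooth, with $-K_V=2H$ and $-K_{V'}=2H'$. The system $|H|$ has a single base point $p$, at which $x_0,x_1,x_2$ are local coordinates. Likewise $|H'|$ has a single base point $p'$.

Let $X\subset V\times V'$ be a general member of $|H+H'|$. After a linear change of the $x'_i$, its equation is
\[x_0x_0'+x_1x_1'+x_2x_2'=0.\]
By Bertini's theorem $X$ is smooth away from $(p\times V')\cup(V\times p')$. On this set the equation has a nonzero linear term, except at $(p,p')$, where it defines a node. So $X$ is a Fano fivefold with one node and $-K_X=H+H'$. The same argument, applied to the strata of $\{uvu'v'=0\}$, shows that this divisor has simple normal crossings on $X$. It misses the node.

By the K\"unneth formula, $H^1(V\times V',mH+m'H')=0$ for all $m,m'\in\ZZ$. The bigraded section ring of $X$ is therefore presented by the three equations above, of bidegrees $(6,0)$, $(0,6)$ and $(1,1)$. A small perturbation of the last one is again a nondegenerate bilinear form in $x$ and $x'$. By Proposition~\ref{shape}, every small deformation of $X$ has a node.

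\medskip

We prove that $X$ is K--stable. Putting $y=u^3$ and $y'=u'^3$ exhibits
\[Y=\{x_0x_0'+x_1x_1'+x_2x_2'=0\}\subset\PP(1,1,1,6)\times\PP(1,1,1,6)\]
as the quotient of $X$ by $\mu_6\times\mu_6$. Let
\[D_1=\{y=0\}+\{y'=0\},\qquad D_2=\{y=f\}+\{y'=f'\}.\]
Both have class $6L$, where $L=\sO_Y(1,1)$. The canonical divisor $K_X$ is the pullback of $K_Y+\Delta$ for $\Delta=\frac23D_1+\frac12D_2$, and so $-K_Y\sim_\QQ8L$.

We first claim that $(Y,\Delta')$ is K--semistable for $\Delta'=\frac{44}{51}D_1$. Note that $-K_Y-\Delta'\sim_\QQ\frac{48}{17}L$. Every pair $(Y,c_1D_1+c_2D_2)$ with $0\le c_i<1$ is klt, because its crepant pullback to $X$ is supported on $\{uvu'v'=0\}$ and has coefficients less than $1$ (\cite{KM}, Proposition~5.20).

The group $G=SL_3\times(\CC^*)^2$ acts on $(Y,\Delta')$, where $SL_3$ acts dually on $x$ and $x'$ and the torus scales $y$ and $y'$. By \cite{Zh} it suffices to check $A_{\Delta'}\ge S_{\Delta'}$ on $G$--invariant divisors over $Y$. The open orbit is a principal $(\CC^*)^2$--bundle over the flag threefold, so it is horospherical of rank two. An invariant valuation is determined by its values on the Borel eigenfunctions (\cite{Kn}), and every integral set of values is attained by the weight valuation of a one--parameter subgroup of $(\CC^*)^2$. On weight valuations, $A_{\Delta'}-S_{\Delta'}$ is the Futaki invariant, which is linear in the subgroup (\cite{Xu}). By symmetry it is thus enough to show that it vanishes for $E=\{y=0\}$.

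For $m$ divisible by $6$,
\[H^0(Y,mL)=\bigoplus_{0\le i,j\le m/6}y^i\,y'^j\,W_{m-6i,\,m-6j},\]
where $W_{l,l'}$ is the space of forms of bidegree $(l,l')$ on the flag threefold. Its dimension is $\frac12(l+1)(l'+1)(l+l'+2)$. As $m\to\infty$, the mean value of $l/m$ tends to
\[\frac{\int_0^1\!\int_0^1\xi^2\eta(\xi+\eta)\,d\xi\,d\eta}{\int_0^1\!\int_0^1\xi\eta(\xi+\eta)\,d\xi\,d\eta}=\frac{17}{24}.\]
The order of vanishing along $E$ is $i=(m-l)/6$. Hence
\[S_{\Delta'}(E)=\frac{48}{17}\cdot\frac16\cdot\frac7{24}=\frac7{51}=A_{\Delta'}(E),\]
and the claim follows.

Now put $\Delta''=\frac{52}{93}D_1+\frac{24}{31}D_2$. The pair $(Y,\Delta'')$ is klt. Its coefficients add up to $\frac43$, so $K_Y+\Delta''\sim_\QQ0$. Moreover
\[\Delta=\tfrac{17}{48}\Delta'+\tfrac{31}{48}\Delta''.\]
By Lemma~\ref{interpolation} and (b), $X$ is K--polystable.

Finally, the section rings of $H$ and $H'$ on $X$ are those of $V$ and $V'$, so the identity component of $\Aut(X)$ embeds into $\Aut(V)\times\Aut(V')$. The computation with derivations in the proof of Theorem~\ref{main}, with $\PP^2$ in place of $Q$ and a plane sextic in place of $B$, shows that these two groups are finite. By (c), $X$ is K--stable and K\"ahler--Einstein.
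\end{example}

\end{document}
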